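\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\clP}{\operatorname{cl}_{\rm Poi}}
\newcommand{\clB}{\operatorname{cl}_{\rm Bir}}
\newcommand{\clH}{\operatorname{cl}_{\rm Bohr}}
\DeclareMathOperator{\Tran}{Tran}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{On dense orbits in products of weakly disjoint systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
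Let $x$ be a transitive point of a system $(X,T)$. We call $y$ a partner of $x$ in $(Y,S)$ if $(x,y)$ has a dense orbit in $X\times Y$. Guo, Qiu, Xu and Ye proved that every transitive point has a partner when $X\times Y$ is transitive and $Y$ is minimal. We determine how far minimality can be relaxed.

If $X$ is weakly mixing or has dense minimal points, then $Y$ may be any weakly disjoint $E$-system. Moreover, the transitive points of $Y$ which are not partners form a null set for every invariant measure. For general $X$ we give a necessary and sufficient condition for the extension to $E$-systems, and we characterize the systems $Y$ for which the theorem holds for all $X$. We answer a question of the same authors by exhibiting a weakly mixing system with a transitive point having no partner in the system itself. Finally, we show that their characterization of scattering does not carry over to strong scattering.
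\end{abstract}

\maketitle

\section{Introduction}

Throughout, a {\it system} $(X,T)$ is a continuous surjection $T$ of a compact metric space $X$. The letters $U,V,W$, possibly with primes or indices, denote non-empty open sets. We write $\N=\{1,2,\ldots\}$, $\Z_+=\N\cup\{0\}$ and
\[N(x,U)=\{n\in\Z_+:T^nx\in U\},\qquad N(U,V)=\{n\in\N:U\cap T^{-n}V\neq\emptyset\}.\]
The set of points with dense orbit is $\Tran(X)$. A transitive system is an {\it $M$-system} if its minimal points are dense, and an {\it $E$-system} if it has an invariant probability measure of full support. Thus
\begin{equation}\label{classes}
\{\text{minimal}\}\subset\{M\text{-systems}\}\subset\{E\text{-systems}\}\subset\{\text{transitive}\}.
\end{equation}

\subsection{Motivations}
Two systems $(X,T)$ and $(Y,S)$ are {\it weakly disjoint} if their product is transitive. For $x\in\Tran(X)$ put
\[D_x(Y)=\{y\in Y:(x,y)\in\Tran(X\times Y)\},\]
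and call the elements of this set the {\it partners} of $x$ in $Y$. If $X$ and $Y$ are weakly disjoint, the Kuratowski--Ulam theorem provides partners for a residual set of points $x$, but it says nothing about a prescribed point.

Guo, Qiu, Xu and Ye \cite[Theorem B]{GQXY} proved that {\it every} transitive point has a partner if, in addition, $Y$ is minimal. For minimal weakly mixing systems this strengthens the theorem of Akin and Kolyada \cite{AK} on proximal cells.

Their theorem gives a characterization of {\it scattering}, that is, of weak disjointness from all minimal systems. By \cite[Theorem C]{GQXY}, $X$ is scattering if and only if each transitive point has a partner in each minimal system. Equivalently, each set $N(x,U)$ with $x$ transitive is an {\it $R$-sequence}: every minimal system has an orbit which is dense along it. This ties the subject to Richter's question, which asks whether $R$-sequences can be recognized using equicontinuous systems alone.

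For non-minimal $Y$, the result in \cite[Corollary 4.5(4)]{GQXY} covers a scattering $X$ and an $M$-system $Y$. The authors ask \cite[Question 2]{GQXY} whether a transitive point of a weakly mixing system $X$ can fail to have a partner in $X$. Our aim is to find the exact range of their theorem.

\subsection{Main results}
The first result passes from minimal systems to $E$-systems, and from category to measure.

\begin{thma}\label{A}
Let $X$ be weakly mixing or an $M$-system, let $Y$ be weakly disjoint from $X$, and let $x\in\Tran(X)$.
\begin{enumerate}
\item If $Y$ is an $E$-system, then $D_x(Y)$ is a dense $G_\delta$ subset of $Y$.
\item Every invariant probability measure $\mu$ on $Y$ satisfies $\mu(\Tran(Y)\setminus D_x(Y))=0$.
\end{enumerate}
\end{thma}

A weakly mixing system is weakly disjoint from every $E$-system, so each of its transitive points has partners in all $E$-systems. For minimal $Y$, part (2) says that $D_x(Y)$ has full measure for all invariant measures. In particular this holds for the residual sets in \cite[Corollaries B-1 and B-2]{GQXY}.

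Some hypothesis on $X$ is needed, and we can say exactly which. For $A\subset\Z$ we define two closures.
\begin{itemize}
\item $k\in\clP(A)$ if for every invertible probability preserving system $(\Omega,\mu,S)$ and every $B$ with $\mu(B)>0$ there is $a\in A$ with $\mu(B\cap S^{-(a-k)}B)>0$.
\item $k\in\clB(A)$ if for every minimal system $(Y,S)$ and every $V\subset Y$ there is $a\in A$ with $V\cap S^{-|a-k|}V\neq\emptyset$.
\end{itemize}
They correspond to Poincar\'e and Birkhoff recurrence. If $\clH$ denotes closure in the Bohr topology, then $A\subset\clP(A)\subset\clB(A)\subset\clH(A)$.

\begin{thma}\label{B}
Let $X$ be transitive and $x\in\Tran(X)$. The following are equivalent.
\begin{enumerate}
\item $x$ has a partner in every $E$-system which is weakly disjoint from $X$.
\item For each $U\subset X$ there are $U'\subset X$ and a finite set $F\subset\Z$ such that
\[N(U',U')\subset F+(P\cup-P),\qquad\text{where }P=\clP(N(x,U)).\]
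\end{enumerate}
The same equivalence holds with $M$-systems in {\rm(1)} and $\clB$ in {\rm(2)}. If all sets $N(U,U)$ are piecewise syndetic, both versions are equivalent to:
\begin{enumerate}
\item[(3)] No set $N(x,U)$ is nowhere dense in the Bohr topology.
\end{enumerate}
\end{thma}

With two examples, this settles the problem for all pairs of classes in \eqref{classes}.

\medskip
\noindent{\bf Corollary B-1.} {\it Let $\mathcal X$ and $\mathcal Y$ be among the four classes in \eqref{classes}. The statement ``if $X\in\mathcal X$ and $Y\in\mathcal Y$ are weakly disjoint, then every transitive point of $X$ has a partner in $Y$'' holds exactly in the following cases:
\begin{enumerate}
\item $\mathcal Y$ is the class of minimal systems;
\item $\mathcal X$ consists of $M$-systems and $\mathcal Y$ consists of $E$-systems.
\end{enumerate}}
\medskip

Next we let $X$ be arbitrary and characterize, in terms of $Y$ alone, the systems which can replace minimal ones. For $K\subset O\subset Y$ put $I(K,O)=\{n\in\Z_+:S^nK\subset O\}$.

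\begin{thma}\label{C}
For a transitive system $(Y,S)$ the following are equivalent.
\begin{enumerate}
\item Every transitive point of every system weakly disjoint from $Y$ has a partner in $Y$.
\item For each closed set $K\neq Y$ with non-empty interior there are an open set $O\supset K$ and $V,W\subset Y$ such that $I(K,O)-I(K,O)$ is disjoint from $N(V,W)$.
\end{enumerate}
They hold if, for each $V$, the space $Y$ is covered by the sets $h^{-1}V$, where $h$ ranges over the continuous semi-open maps of $Y$ commuting with $S$.
\end{thma}

Here {\it semi-open} means that images of non-empty open sets have non-empty interior. Minimal maps are semi-open \cite{KST}, so taking $h=S^n$ recovers \cite[Theorem B]{GQXY}. The last assertion also applies to every transitive element of a minimal action of an abelian group.

Following Huang and Ye, call $X$ {\it strongly scattering} if it is weakly disjoint from all $E$-systems. Our last result shows that, in the weakly mixing case of Theorem \ref{A}, $Y$ cannot be an arbitrary weakly disjoint system and $X$ cannot be merely strongly scattering.

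\begin{thma}\label{D}
\begin{enumerate}
\item There is a weakly mixing subshift $X$ with a transitive point which has no partner in $X$.
\item There is a strongly scattering subshift with a transitive point which has no partner in some $E$-system.
\end{enumerate}
\end{thma}

Part (1) answers \cite[Question 2]{GQXY}. Part (2) disproves the analogue of \cite[Theorem C]{GQXY} for $E$-systems.

\begin{rem}
Several of our tools come from earlier work. Lemma \ref{key} is a form of McMahon's pseudometric argument \cite{McM}; see \cite[Chapter 9]{Aus}, and \cite{BHM,HY12,Kel} for related results on non-minimal systems. For minimal $X$, Theorem \ref{A} is within reach of that classical argument. The closure $\clP$ belongs to Ruzsa's difference set topology (see \cite{Gri}). The set used for Theorem \ref{D}(1) is a universal sum-free set in the sense of Cameron \cite{Cam}. Hamming balls were used in recurrence problems by K\v{r}\'\i\v{z} \cite{Kri}, Forrest \cite{For} and Griesmer \cite{Gri}, and Section 6 follows their scheme of adding finite pieces. What is needed in addition is the different behaviour of $C$ and $C-C$ in Lemma \ref{finite}.
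\end{rem}

\subsection{The organization of the paper}
Section 2 translates the problem into one about topologies on $\Z$. Theorem \ref{A} is proved in Section 3, Theorem \ref{B} and Corollary B-1 in Section 4, Theorem \ref{C} in Section 5, and Theorem \ref{D} in Section 6. Section 7 is a summary.

\section{Preliminary}

\subsection{Return times}
A set $A\subset\Z$ is {\it syndetic} if $F+A=\Z$ for some finite $F$. It is {\it thick} if it contains arbitrarily long intervals, and {\it piecewise syndetic} if $F+A$ is thick for some finite $F$. In the last case $A-A$ is syndetic.

We use two-sided return times
\[R(U,V)=\{j-i:\ i,j\in\Z_+,\ T^{-i}U\cap T^{-j}V\neq\emptyset\}\subset\Z.\]
Since $T$ is onto, the condition on $(i,j)$ depends only on $j-i$. This gives the first two of the following facts.
\begin{itemize}
\item[(R1)] $R(U,V)\cap\N=N(U,V)$ and $R(V,U)=-R(U,V)$. In a product system, $R(U\times V,U'\times V')=R(U,U')\cap R(V,V')$.
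\item[(R2)] $R(T^{-i}U,T^{-j}V)=R(U,V)+i-j$ for $i,j\in\Z_+$.
\item[(R3)] Let $x\in\Tran(X)$. Then $R(U,V)=N(x,V)-N(x,U)$. If $n\in N(x,U)$, then $x\in T^{-n}U$ and $n+N(x,T^{-n}U)\subset N(x,U)$. Hence for each $n\in R(U,V)$ there is $U'\ni x$ with $n+R(U',U')\subset R(U,V)$.
\end{itemize}
We recall three standard facts. In a weakly mixing system all $N(U,V)$ are thick \cite{Fur}. In an $E$-system all $R(U,V)$ are syndetic, by Khintchine's recurrence theorem and (R3). In an $M$-system, $N(x,U)$ is piecewise syndetic for every transitive $x$ \cite[Lemma 2.1]{HY05}.

By an {\it m.p.s.} we mean an invertible probability preserving system $(\Omega,\mu,S)$. We put $R_\mu(B)=\{n\in\Z:\mu(B\cap S^{-n}B)>0\}$. A system $Y$ with an invariant measure is regarded as an m.p.s. by passing to the natural extension and identifying subsets of $Y$ with their preimages.

\begin{lem}\label{trans}
\begin{enumerate}
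\item If $R(U,V)\neq\emptyset$ and $R(U,U)\neq\{0\}$ for all $U,V$, then the system is transitive.
\item Transitive systems $X$ and $Y$ are weakly disjoint if and only if $R(U,U')$ meets $R(V,V')$ for all $U,U'\subset X$ and $V,V'\subset Y$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each $N(U,U)$ is non-empty. If $n\in N(U,U)$ and $U'=U\cap T^{-n}U$, then $n+N(U',U')\subset N(U,U)$. So each $N(U,U)$ is infinite. Suppose $-n\in R(U,V)$ with $n\geq0$. Put $W=V\cap T^{-n}U$ and take $m\in N(W,W)$ with $m>n$. Then $m-n\in N(U,V)$. Thus $N(U,V)$ is always non-empty.

(2) Necessity is clear. For sufficiency we apply (1) to the product. Its second hypothesis is obvious when $X$ and $Y$ are finite. Otherwise $X\times Y$ has no isolated points, since an infinite transitive system has none. Then each $W\subset X\times Y$ contains disjoint sets $W_1,W_2$, and $\emptyset\neq R(W_1,W_2)\subset R(W,W)\setminus\{0\}$.
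\end{proof}

\subsection{Invariant topologies on $\Z$}
A topology on $\Z$ is {\it invariant} if all translations are homeomorphisms. For $x\in\Tran(X)$, let $\sigma_x$ be the topology generated by the translates of the sets $N(x,U)$. For a transitive system $Y$, let $\tau_Y$ be the topology generated by the sets $R(V,W)$. Both are invariant, and $\tau_Y$ is also preserved by $n\mapsto-n$.

By (R3), the sets $k+N(x,U)$ with $U\ni x$ form a neighborhood base at $k$ for $\sigma_x$. Likewise, for a fixed $y\in\Tran(Y)$, the sets $k+R(V,V)$ with $V\ni y$ form one for $\tau_Y$.

Lemma \ref{trans} says that $X$ and $Y$ are weakly disjoint exactly when every $R(U,U')$ is $\tau_Y$-dense. In that case $A-A'$ is $\tau_Y$-dense for all non-empty $\sigma_x$-open sets $A,A'$. The corresponding criterion for partners is essentially \cite[Lemmas 4.2 and 4.3]{GQXY}.

\begin{lem}\label{crit}
Let $x\in\Tran(X)$ and let $Y$ be transitive. Then $x$ has a partner in $Y$ if and only if every $N(x,U)$ is $\tau_Y$-dense. In this case $D_x(Y)$ is a dense $G_\delta$ set.
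\end{lem}
\begin{proof}
With $U$ and $W$ running through countable bases,
\begin{equation}\label{Dx}
D_x(Y)=\bigcap_{U,W}\ \bigcup_{n\in N(x,U)}S^{-n}W.
\end{equation}
The open set indexed by $(U,W)$ is dense if and only if $N(x,U)$ meets $R(V,W)$ for all $V$. If this always holds, Baire's theorem applies.

Conversely, let $y\in D_x(Y)$. The map ${\rm id}\times S$ is onto and commutes with $T\times S$, so $D_x(Y)$ contains the orbit of $y$, which is dense. Hence all the open sets in \eqref{Dx} are dense.
\end{proof}

\begin{lem}\label{nd}
If all non-empty open sets of an invariant topology are syndetic, then no nowhere dense set is piecewise syndetic.
\end{lem}
\begin{proof}
If $A$ is nowhere dense and $F$ is finite, then $F+A$ is nowhere dense. Its complement is therefore syndetic, so $F+A$ is not thick.
\end{proof}

\subsection{Systems generated by sums}
A set of integers is {\it $L$-separated} if distinct elements differ by more than $L$. Let $C_i\subset\Z_+$ be finite sets with $0\in C_i$ and $|C_i|\geq2$, and put $M_i=\sum_{j\leq i}\max C_j$, with $M_0=0$. We call $(C_i)_{i\in\N}$ {\it lacunary} if each $C_i$ is $2M_{i-1}$-separated. In a subshift, $[a]$ denotes the set of points with symbol $a$ at position $0$.

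\begin{lem}\label{sums}
Let $(C_i)$ be lacunary, $A=\bigcup_i(C_1+\cdots+C_i)$, and $x=\one_A\in\{0,1\}^{\Z_+}$. The orbit closure $X_A$ of $x$ is a transitive system with $N(x,[1])=A$. It is weakly disjoint from a transitive system $Y$ provided that each set $R(V,W)$ of $Y$ meets $C_i-C_i$ for infinitely many $i$.
\end{lem}
\begin{proof}
Take two distinct finite sums $c_i+c_{i+1}+\cdots$ with $c_l\in C_l$, and let $j$ be the last index at which they differ. Their distance exceeds $2M_{j-1}-M_{j-1}\geq M_{i-1}$. Hence for $c\in C_i$,
\[A\cap[c,c+M_{i-1}]=c+C_1+\cdots+C_{i-1}.\]
So for each $U\ni x$ we have $C_i\subset N(x,U)$ for all large $i$. In particular $x$ is recurrent, and the shift maps $X_A$ onto itself. By (R3), for each $U,U'$ there is $k$ with $k+C_i-C_i\subset R(U,U')$ for all large $i$. Now apply (R2) and Lemma \ref{trans}(2).
\end{proof}

\section{Partners in $E$-systems}

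\subsection{Two lemmas on seminorms}
A {\it seminorm} is an even subadditive function $\rho:\Z\to[0,\infty)$ with $\rho(0)=0$. Its balls are $B_\rho(k,\ep)=\{n:\rho(n-k)<\ep\}$. It is {\it precompact} if all its balls are syndetic. The balls of all precompact seminorms form a base for the Bohr topology.

\begin{lem}\label{key}
Let $A$ be a non-empty open set of an invariant topology $\sigma$. Let $Z$ be a measurable set in an m.p.s., and put $E=\bigcup_{a\in A}S^{-a}Z$. There is a seminorm $\rho$ with $\sigma$-open balls such that $\mu(S^{-n}Z\setminus E)=0$ for all $n$ in the $\rho$-closure of $A$.
\end{lem}
\begin{proof}
Put $\rho(n)=\mu(E\triangle S^{-n}E)$. Given $\ep>0$, choose a finite $F\subset A$ such that $E_F=\bigcup_{a\in F}S^{-a}Z$ satisfies $\mu(E\setminus E_F)<\ep$. For $n$ in the $\sigma$-neighborhood $\bigcap_{a\in F}(A-a)$ of $0$ we have $S^{-n}E_F\subset E$. Hence $\rho(n)=2\mu(S^{-n}E\setminus E)<2\ep$. By invariance and subadditivity, all balls are $\sigma$-open.

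The function $f(n)=\mu(S^{-n}Z\setminus E)=\mu(Z\setminus S^nE)$ vanishes on $A$ and satisfies $|f(n)-f(m)|\leq\rho(n-m)$. So it vanishes on the $\rho$-closure of $A$.
\end{proof}

The second lemma passes from difference sets back to the sets themselves. An {\it ideal} is a non-empty family of subsets of $\Z$ closed under taking subsets and finite unions.

\begin{lem}\label{ideal}
Let $\sigma$ be an invariant topology and $\rho$ a precompact seminorm. Suppose that $A-A'$ meets every $\rho$-ball whenever $A,A'$ are non-empty and $\sigma$-open. Let $\mathcal I$ be a translation invariant ideal containing no non-empty $\sigma$-open set. Then $A\cap B\notin\mathcal I$ for every non-empty $\sigma$-open $A$ and every $\rho$-ball $B$.
\end{lem}
\begin{proof}
Suppose $A\cap B_\rho(k,2\ep)\in\mathcal I$. Write $\Z=\bigcup_{i=1}^mB_\rho(k_i,\ep)$. Starting from $A_0=A$, choose successively
\[n_i\in(A-A_{i-1})\cap B_\rho(k-k_i,\ep),\qquad A_i=A_{i-1}\cap(A-n_i).\]
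Each $A_i$ is non-empty and open. For every $i$,
\[(A_m\cap B_\rho(k_i,\ep))+n_i\subset A\cap B_\rho(k,2\ep).\]
Hence $A_m\in\mathcal I$, a contradiction.
\end{proof}

\subsection{A dichotomy}
The next proposition is the main step towards Theorems \ref{A} and \ref{B}.

\begin{prop}\label{dich}
Let $Y$ be an $E$-system weakly disjoint from $X$, and let $x\in\Tran(X)$. Either every $N(x,U)$ is $\tau_Y$-dense, or some $N(x,U)$ is $\tau_Y$-nowhere dense.
\end{prop}
\begin{proof}
Let $\mathcal I$ be the ideal of $\tau_Y$-nowhere dense sets, and suppose that both alternatives fail. Then $\mathcal I$ contains no non-empty $\sigma_x$-open set, and some $A=N(x,U)$ misses some $R(V,W)$. Let $G$ be the interior of the closure of $A$ in $\tau_Y$. Then $G\neq\emptyset$, $G\cap R(V,W)=\emptyset$ and $A\setminus G\in\mathcal I$.

Fix an invariant measure $\mu$ of full support on $Y$. Then $n\in R(V,W)$ if and only if $\mu(V\cap S^{-n}W)>0$. Apply Lemma \ref{key} to the topology $\tau_Y$, the open set $G$ and $Z=W$. The set $E=\bigcup_{a\in G}S^{-a}W$ satisfies $\mu(V\cap E)=0$, so the $\rho$-closure of $G$ misses $R(V,W)$. Consequently some $\rho$-ball $B$ misses $G$, and $A\cap B\in\mathcal I$.

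On the other hand, the $\rho$-balls are $\tau_Y$-open. They are therefore syndetic, and by weak disjointness they meet all differences of non-empty $\sigma_x$-open sets. Lemma \ref{ideal} with $\sigma=\sigma_x$ gives $A\cap B\notin\mathcal I$, a contradiction.
\end{proof}

\subsection{Bohr closures and the proof of Theorem \ref{A}}

\begin{prop}\label{bohr}
Let $x\in\Tran(X)$, and suppose that all $N(U,U)$ are piecewise syndetic. Then every seminorm with $\sigma_x$-open balls is precompact, and for all $U$,
\[\clP(N(x,U))=\clB(N(x,U))=\clH(N(x,U)).\]
If $X$ is weakly mixing, these sets are equal to $\Z$.
\end{prop}
\begin{proof}
If $B_\rho(0,\ep)$ is $\sigma_x$-open, it contains some $N(x,U')$. Then $B_\rho(0,2\ep)$ contains $R(U',U')$, and $B_\rho(0,4\ep)$ contains the syndetic set $R(U',U')-R(U',U')$. This proves the first assertion.

Let $A=N(x,U)$ and $k\notin\clP(A)$. Choose an m.p.s. and a set $B$ of positive measure with $\mu(B\cap S^{k-a}B)=0$ for all $a\in A$. Apply Lemma \ref{key} to $\sigma_x$, $A$ and $Z=S^kB$. The resulting set $E$ is almost disjoint from $B=S^{-k}Z$, so $k$ lies outside the $\rho$-closure of $A$. As $\rho$ is precompact, $k\notin\clH(A)$.

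If $X$ is weakly mixing, differences of non-empty $\sigma_x$-open sets are thick, so they meet all syndetic sets. Lemma \ref{ideal} with $\mathcal I=\{\emptyset\}$ shows that $A$ is Bohr dense.
\end{proof}

In particular, Richter's question has a positive answer for the sets $N(x,U)$ in Proposition \ref{bohr}. If such a set is Bohr dense, then it is an $R$-sequence, and even a strongly Poincar\'e sequence in the terminology of \cite[Section 7.2]{GQXY}.

\begin{proof}[Proof of Theorem \ref{A}]
In both cases all $N(U,U)$ are piecewise syndetic.

(1) If $X$ is an $M$-system, each $N(x,U)$ is piecewise syndetic. By Lemma \ref{nd} none is $\tau_Y$-nowhere dense, so by Proposition \ref{dich} all are $\tau_Y$-dense.

If $X$ is weakly mixing, then $\clP(N(x,U))=\Z$. So $N(x,U)$ meets every set $k+R_\mu(V)=k+R(V,V)$, where $\mu$ has full support, and again it is $\tau_Y$-dense. In both cases Lemma \ref{crit} applies.

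(2) Fix $U\subset X$ and $W\subset Y$. Put $A=N(x,U)$ and $E=\bigcup_{a\in A}S^{-a}W$, and let $\rho$ be given by Lemma \ref{key} for $\sigma_x$. It is precompact by Proposition \ref{bohr}. The $\rho$-closure of $A$ contains a ball $B$. This follows from Lemma \ref{nd} for an $M$-system, and from Bohr density for a weakly mixing system. Thus
\[\mu\Big(\bigcup_{n\in B\cap\Z_+}S^{-n}W\setminus E\Big)=0.\]
Let $y\in\Tran(Y)$. Each $\rho$-ball contains a translate of some $R(U',U')$, so it meets every $R(V,V')$. By (R2) and (R3) it meets all differences of non-empty $\sigma_y$-open sets. Lemma \ref{ideal}, with $\sigma=\sigma_y$ and $\mathcal I=\{\emptyset\}$, gives $N(y,W)\cap B\neq\emptyset$.

Hence $\Tran(Y)\subset\bigcup_{n\in B\cap\Z_+}S^{-n}W$, and so $\mu(\Tran(Y)\setminus E)=0$. Formula \eqref{Dx} completes the proof.
\end{proof}

\section{The exact condition on the first system}

\subsection{The proof of Theorem \ref{B}}
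We treat the two versions together. In the first, a {\it basic set} is a set $R_\mu(B)$ with $\mu(B)>0$. In the second, it is a set $R(V,V)$ of a minimal system. Write ${\rm cl}$ for the corresponding closure, so that $k\in{\rm cl}(A)$ if and only if $A$ meets $k+G$ for all basic sets $G$. In both versions the following hold.
\begin{enumerate}
\item[(i)] $q\Z$ is basic for each $q\in\N$.
\item[(ii)] If $G$ is basic and $n\in G$, then $n+G'\subset G$ for some basic $G'$.
\item[(iii)] The intersection of two basic sets contains a basic set.
\end{enumerate}
For (i) use a periodic orbit. For (ii) use $B\cap S^{-n}B$, respectively (R3). For (iii) use the product system. In the minimal case we also need a minimal subset of the product meeting $V_1\times V_2$; it is obtained by applying a suitable map $S_1^{m_1}\times S_2^{m_2}$ to any minimal subset.

After enlarging $F$, we may replace $N(U',U')$ by $R(U',U')$ in (2).

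\medskip
(2) $\Rightarrow$ (1). Let $Y$ be an $E$-system, respectively an $M$-system, weakly disjoint from $X$. Each $R(V,V)$ contains a basic set, so ${\rm cl}(A)$ is always contained in the $\tau_Y$-closure of $A$.

Suppose $x$ has no partner. By Lemma \ref{crit} and Proposition \ref{dich}, some $N(x,U)$ is $\tau_Y$-nowhere dense. Then so are $P={\rm cl}(N(x,U))$ and $F+(P\cup-P)$ for every finite $F$. Such a set cannot contain the $\tau_Y$-dense set $R(U',U')$.

\medskip
(1) $\Rightarrow$ (2). Suppose (2) fails for $U$. Put $A=N(x,U)$, $P={\rm cl}(A)$ and
\[Y=\{y\in\{0,1,2\}^{\Z}:\ y_i=1\text{ and }y_j=2\text{ imply }j-i\notin P\}.\]
Let $V,W$ be cylinders given by words on $[-L,L]$. We can place these words at $0$ and at $n$, with zeros elsewhere, whenever $|n|>2L$ and $n+[-2L,2L]$ misses $P\cup-P$. As $P\neq\emptyset$, there is a finite $F$ with
\[R(V,W)\supset\Z\setminus\big(F+(P\cup-P)\big).\]
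Since (2) fails for every finite set $F$, the right-hand side is infinite and meets every translate of every $R(U',U')$. By Lemma \ref{trans} and (R3), $Y$ is transitive and weakly disjoint from $X$. But $R([1],[2])$ misses $P\supset A$, so $x$ has no partner in $Y$.

It remains to show that $Y$ belongs to the required class. Let $w$ be a word of $Y$ on $[-L,L]$, and put $\Delta=\{j-i:w_i=1,\ w_j=2\}$. This finite set misses $P$. By (i) and (iii) there is a basic set $G\subset(2L+1)\Z$ such that $\Delta+G$ misses $A$. By (ii), $\Delta+G$ also misses $P$. Therefore, whenever $H-H\subset G$, placing a copy of $w$ centered at each point of $H$, and zeros elsewhere, gives a point $y_H\in Y$.

If $G=R_\mu(B)$, put $H(\omega)=\{n\in\Z:S^n\omega\in B\}$. Then $H(\omega)-H(\omega)\subset G$ for almost all $\omega$. The image of $\mu$ under $\omega\mapsto y_{H(\omega)}$ is an invariant measure on $Y$ giving positive mass to the cylinder of $w$. A countable convex combination of these measures has full support, so $Y$ is an $E$-system.

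If $G=R(V',V')$ in a minimal system, take $H=N(\omega,V')$ for any point $\omega$. It has bounded gaps in $\Z_+$. So every minimal subset of the forward limit set of $y_H$ meets the cylinder of $w$, and $Y$ is an $M$-system.

\medskip
Finally, let all $N(U,U)$ be piecewise syndetic. By Proposition \ref{bohr}, $P$ is the Bohr closure of $N(x,U)$ in both versions. If $P$ has non-empty Bohr interior, then $F+P=\Z$ for some finite $F$. Otherwise, by Lemma \ref{nd}, no set $F+(P\cup-P)$ is piecewise syndetic, so none contains a set $N(U',U')$. Thus (2) and (3) are equivalent. \qed

\subsection{Two examples and the proof of Corollary B-1}

\begin{ex}\label{EM}
There are weakly disjoint systems $X$ and $Y$, with $X$ an $E$-system and $Y$ an $M$-system, such that some transitive point of $X$ has no partner in $Y$.
\end{ex}
\begin{proof}
Let $K\subset\mathbb R/\Z$ be closed, nowhere dense and of positive measure, and let $\alpha$ be irrational. The map $\theta\mapsto x_\theta=(\one_K(\theta+n\alpha))_{n\geq0}$ sends Lebesgue measure to an ergodic measure. Its support $X$ is an $E$-system, and $x_\theta\in\Tran(X)$ for almost every $\theta$.

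Fix such a $\theta$. The set $\{n\in\Z:\theta+n\alpha\in K\}$ is Bohr closed. It is not syndetic, because finitely many translates of $K$ cannot cover the circle. Hence it is Bohr nowhere dense, and so is its subset $N(x_\theta,[1])$. Theorem \ref{B} supplies $Y$.
\end{proof}

\begin{ex}\label{MT}
There are weakly disjoint systems $X$ and $Y$, with $X$ minimal, such that some point of $X$ has no partner in $Y$.
\end{ex}
\begin{proof}
We use a symmetric variant of Chac\'on's construction. Put $w_0=0$ and $w_{n+1}=w_nw_n1w_nw_n$. These words are palindromes. Let $x\in\{0,1\}^{\Z}$ be the limit of the words $w_n1w_n$, centered at position $0$. Then $x_0=1$ and $x_{-k}=x_k$.

Every word of $x$ occurs in some $w_n$, and each $w_n$ occurs in $x$ with bounded gaps. So the orbit closure $X$ is minimal. Each $N(U,U)$ contains $|w_n|$ and $|w_n|+1$ for large $n$, so $1$ is the only eigenvalue with a continuous eigenfunction. A minimal homeomorphism with this property is weakly mixing \cite{KR}.

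Let $(U_i,U_i')$ list each pair of cylinders of $X$ infinitely often. Since $N(U_i,U_i')$ is thick and $x$ is a minimal point, we can choose inductively $n_i\in N(U_i,U_i')$ with
\[n_i>2M_{i-1},\qquad x_{n_i+k}=x_k\quad\text{for }|k|\leq M_{i-1},\]
where $M_{i-1}=n_1+\cdots+n_{i-1}$. By symmetry, also $x_{-n_i+k}=x_k$ for these $k$. Induction gives $x_d=1$ for all finite sums $d=\sum\epsilon_in_i$ with $\epsilon_i\in\{0,\pm1\}$.

Let $Y$ be the system of Lemma \ref{sums} for $C_i=\{0,n_i\}$. It is weakly disjoint from $X$. Its set $R([1],[1])$ consists of the sums $d$ above, and so misses $N(x,[0])$. By Lemma \ref{crit}, $x$ has no partner in $Y$.
\end{proof}

\begin{proof}[Proof of Corollary B-1]
The two positive cases are \cite[Theorem B]{GQXY} (reproved in the next section) and Theorem \ref{A}(1). Every other pair of classes contains the pair of systems in Example \ref{EM} or the pair in Example \ref{MT}.
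\end{proof}

\section{The exact condition on the second system}

\begin{proof}[Proof of Theorem \ref{C}]
(2) $\Rightarrow$ (1). Let $X$ be weakly disjoint from $Y$, and suppose $x\in\Tran(X)$ has no partner. Then some $A=N(x,U)$ misses some $R(V_0,W_0)$. The closed set $K=\bigcap_{a\in A}S^{-a}(Y\setminus W_0)$ contains $V_0$ and differs from $Y$.

Let $O\supset K$ be open. By compactness, $\bigcap_{a\in F}S^{-a}(Y\setminus W_0)\subset O$ for some finite $F\subset A$. Put $U'=\bigcap_{a\in F}T^{-a}U$, a neighborhood of $x$. If $n\in N(x,U')$, then $F+n\subset A$, and hence $S^nK\subset O$. So $I(K,O)-I(K,O)$ contains $R(U',U')$, which meets every $N(V,W)$. Thus (2) fails.

\medskip
(1) $\Rightarrow$ (2). Suppose that (2) fails for $K$.

\smallskip
\noindent{\bf Claim.} For all open $O\supset K$, all $V,W$ and all $L$, there are $a,b\in I(K,O)$ with $a>L$, $b-a>L$ and $b-a\in N(V,W)$.
\smallskip

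By assumption there are $a,b\in I(K,O)$ with $d=b-a\in N(V,W)$. Put $O'=S^{-a}O\cap S^{-b}O\supset K$ and $V'=V\cap S^{-d}W$. Choose $a',b'\in I(K,O')$ with $b'-a'\in N(V',V')$. Then $a+a'$ and $b+b'$ belong to $I(K,O)$, and their difference lies in $N(V,W)$ and exceeds $d$. By iteration we achieve $b-a>L$. In particular $I(K,O)$ contains some $t>L$. Applying what we have shown to $S^{-t}O$, and adding $t$ to both numbers, proves the Claim.

Choose an open $O_1\supset K$ disjoint from some $W_0$. Let $(V_i,W_i)_{i\in\N}$ list each pair from a countable base of $Y$ infinitely often. Use the Claim to choose inductively a lacunary sequence $C_i=\{0,a_i,b_i\}\subset I(K,O_i)$ with $b_i-a_i\in N(V_i,W_i)$, where
\[O_{i+1}=\bigcap_{c\in C_i}S^{-c}O_i\supset K.\]
The system $X_A$ of Lemma \ref{sums} is weakly disjoint from $Y$. For each $a\in A$ we have $S^aK\subset O_1$, so $A$ misses $R(\operatorname{int}K,W_0)$. Hence $\one_A$ has no partner, and (1) fails.

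\medskip
For the last assertion, let $X$ be weakly disjoint from $Y$, let $x\in\Tran(X)$, and suppose that $N(x,U)$ misses $R(V,W)$. The set
\[J=(X\times Y)\setminus\bigcup_{n\geq0}(T\times S)^{-n}(U\times W)\]
is closed, nowhere dense and forward invariant, and it contains $\{x\}\times V$. Choose continuous semi-open maps $h_1,\ldots,h_m$ commuting with $S$ such that $Y=\bigcup_ih_i^{-1}V$. Then $J'=\bigcup_i({\rm id}\times h_i)^{-1}J$ is again closed, nowhere dense and forward invariant. It contains $\{x\}\times Y$, hence all $\{T^nx\}\times Y$, hence $X\times Y$. This is a contradiction, so Lemma \ref{crit} gives (1).
\end{proof}

\section{Weak mixing and strong scattering}

\subsection{Sum-free sets and the proof of Theorem \ref{D}(1)}
Let $B_1,B_2,\ldots$ list each finite non-empty subset of $\Z_+$ infinitely often, and put $A_0=\{1\}$. If $B_k-B_k$ meets $A_{k-1}$, let $A_k=A_{k-1}$. Otherwise let
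\[A_k=A_{k-1}\cup(t_k+B_k),\qquad\text{where }t_k>2\max A_{k-1}+\max B_k+k.\]
By induction each $A_k$ is sum-free, that is, $(A_k+A_k)\cap A_k=\emptyset$. Indeed, a sum of two old elements is smaller than $t_k$, and a sum of two new elements exceeds $\max A_k$. An old element plus a new one is not old, and it is not new because $B_k-B_k$ misses $A_{k-1}$.

Thus $A=\bigcup_kA_k$ is sum-free and has arbitrarily long gaps. Put
\[X=\{z\in\{0,1\}^{\Z_+}:\ z_i=z_j=1\text{ implies }j-i\notin A\}.\]
The shift maps $X$ onto itself, and $x=\one_A$ belongs to $X$ because $A$ is sum-free.

The point $x$ is transitive. It contains all words consisting of zeros. If a word of $X$ has non-empty support $B$, then $B-B$ misses $A$, so the word occurs in $x$ at position $t_k$ for all large $k$ with $B_k=B$.

The system $X$ is weakly mixing. Given $\ell$, take $n\geq\ell$ with $[n-\ell,n+\ell]\cap A=\emptyset$. Then $n\in N(V,W)$ for all cylinders $V,W$ of length $\ell$ simultaneously.

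Finally, $N(x,[1])=A$ misses $R([1],[1])$. By Lemma \ref{crit}, $x$ has no partner in $X$. \qed

\subsection{A finite construction}
For Theorem \ref{D}(2) we need finite sets $C$ which hardly enlarge some sparse set, although the translates of $C-C$ have good recurrence properties.

We use McDiarmid's inequality \cite{McD}: if a function $f$ on a product of $n$ finite probability spaces is $1$-Lipschitz for the Hamming distance, then $\mathbb P(f\leq\mathbb Ef-u)\leq e^{-2u^2/n}$ for $u\geq0$. It shows that the mean distance to a set of measure at least $\eta$ is at most $\sqrt{(n/2)\log(1/\eta)}$. So two such sets are at Hamming distance at most
\begin{equation}\label{conc}
\sqrt{2n\log(1/\eta)}.
\end{equation}

\begin{lem}\label{finite}
Let $m,L\in\N$ and $\ep>0$. There are finite non-empty $L$-separated sets $C\subset\Z_+$ and $E\subset\Z$, with $0\in C$ and $|C|\geq2$, such that
\begin{enumerate}
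\item $|E+C|\leq(1+\ep)|E|$;
\item $C-C$ meets $k+R_\mu(B)$ whenever $|k|\leq m$ and $B$ is a set of measure at least $1/m$ in an m.p.s.
\end{enumerate}
\end{lem}
\begin{proof}
Put $q=L+1$. For a large integer $n$ let $r=\lceil n^{2/3}\rceil$ and $s=\lceil n^{11/6}\rceil$.

\smallskip
{\it Step 1: counting.} For $u\in\N$ let
\[H_u=\Big\{(v,t)\in(\Z/q\Z)^n\times\Z_+^n:\ \sum_it_i\leq u,\ \text{ and }v_i=0\text{ whenever }t_i=0\Big\}.\]
Then $H_s+H_r\subset H_{s+r}$. Sorting by the number $j$ of non-zero coordinates of $t$ gives
\[|H_u|=\sum_{j=0}^n\binom nj\binom ujq^j.\]
Comparing terms, $|H_{s+r}|/|H_s|\leq(1+r/(s-n))^n$, which tends to $1$ as $n\to\infty$.

Let $H'$ be the set of $(v,t)\in H_s$ such that $t$ has a zero coordinate. Then $|H_s\setminus H'|$ is the term $j=n$ in $|H_s|$. Its ratio to the term $j=n-1$ is $q(s-n+1)/n^2$, which tends to $0$. We can therefore fix $n$ such that
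\[|H_{s+r}|<(1+\ep)|H'|\qquad\text{and}\qquad\sqrt{2n\log(2m)}\leq r<n.\]

{\it Step 2: lifting to $\Z^n\times\Z^n$.} Let $\pi$ be reduction of the first component modulo $q$, and put $M=2nm^2$. Define subsets of $\Z^n\times\Z^n$ by
\begin{align*}
\widehat C&=\Big\{(v,t)\in[-M,M]^n\times\{0,1\}^n:\ \sum_it_i\leq r,\ \ v_i=0\text{ whenever }t_i=0\Big\},\\
\widehat E&=\{(v,t):\ v\in[0,qM')^n,\ \pi(v,t)\in H'\}.
\end{align*}
We have $|\widehat E|=(M')^n|H'|$. Since $\pi(\widehat C)\subset H_r$, we also have $|\widehat E+\widehat C|\leq(M'+2M)^n|H_{s+r}|$. Fix $M'\in\N$ so large that $|\widehat E+\widehat C|\leq(1+\ep)|\widehat E|$.

Let $\one=(1,\ldots,1)$ and $g=(\one,0)$. For each element $(v,t)$ of $\widehat C$ or of $\widehat E$, the vector $t$ has a zero coordinate. Looking at that coordinate, we see that two elements of $\widehat C$ differ by $jg$ only if $j=0$, and two elements of $\widehat E$ differ by $jg$ only if $q$ divides $j$.

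\smallskip
{\it Step 3: projecting to $\Z$.} Let $\varphi:\Z^n\times\Z^n\to\Z$ be the homomorphism sending the basis
\[g,\ (e_2,0),\ldots,(e_n,0),\ (0,e_1),\ldots,(0,e_n)\]
to $1,b,b^2,\ldots,b^{2n-1}$. If $b\in\N$ is large, then $|\varphi|>L$ on all elements of $\widehat C-\widehat C$ and $\widehat E-\widehat E$ outside $\Z g$. Also $\varphi>0$ on $\widehat C\setminus\{0\}$, because there $t\neq0$.

By Step 2, $\varphi$ is injective on $\widehat C$ and on $\widehat E$, and the sets $C=\varphi(\widehat C)$ and $E=\varphi(\widehat E)$ are $L$-separated. Since $|E+C|\leq|\widehat E+\widehat C|$, they satisfy (1).

\smallskip
{\it Step 4: recurrence.} Let $k$ and $B$ be as in (2). Put $\Gamma=\{0,\ldots,M-1\}^n$ and $Q(\omega)=\{w\in\Gamma:S^{\varphi(w,0)}\omega\in B\}$. The mean density of $Q(\omega)$ in $\Gamma$ is $\mu(B)$. For almost every $\omega$, any two visit times to $B$ differ by an element of $R_\mu(B)$. So we can choose such an $\omega$ for which $Q=Q(\omega)$ has density at least $1/m$.

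The set $(Q+k\one)\cap\Gamma$ has density at least $1/m-nm/M=1/(2m)$. By \eqref{conc} there are $w,w'\in Q$ such that $v=w+k\one-w'$ lies in $[-M,M]^n$ and has at most $r$ non-zero coordinates. Let $t$ be the indicator of these coordinates. Both $(v,t)$ and $(0,t)$ belong to $\widehat C$. Hence $C-C$ contains
\[\varphi(v,0)=k+\varphi(w,0)-\varphi(w',0)\in k+R_\mu(B).\qedhere\]
\end{proof}

\subsection{The proof of Theorem \ref{D}(2)}
Fix $\ep_i>0$ with $\prod_i(1+\ep_i)\leq3/2$. Apply Lemma \ref{finite} successively with $m=i$ and $\ep=\ep_i$ to obtain sets $C_i$ and $E_i$. At step $i$ take $L$ larger than both $2M_{i-1}$ and $1+\diam(E_1+\cdots+E_{i-1})$. Then $(C_i)$ is lacunary. Let $A$, $x$ and $X_A$ be as in Lemma \ref{sums}.

Let $Y$ be any $E$-system, with an invariant measure $\mu$ of full support. Each $R(V,W)$ contains a set $k+R_\mu(V')$, which meets $C_i-C_i$ for all large $i$. By Lemma \ref{sums}, $X_A$ is strongly scattering.

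We now construct an $E$-system in which $x$ has no partner. Fix $i$ and put
\[A_i=C_1+\cdots+C_i,\qquad E=E_1+\cdots+E_i,\qquad G=E+A_i+1.\]
By the choice of $L$, the set $E$ has $\prod_{j\leq i}|E_j|$ elements, no two of them consecutive. Hence $|G|\leq\prod_{j\leq i}|E_j+C_j|\leq\frac32|E|$. The set $E+1$ is contained in $G$ and disjoint from $E$, so $|E\cap G|\leq|E|/2$. Thus $E'=E\setminus G$ has at least $|E|/2$ elements.

Let $\Pi$ be a random subset of $\Z$ containing each integer independently with probability $p=1/(3|E|)$. Put $H=(\Pi+E')\setminus(\Pi+G)$. Then $H-H$ misses $A_i+1$. Since $E'$ and $G$ are disjoint,
\[\mathbb P(0\in H)=\big(1-(1-p)^{|E'|}\big)(1-p)^{|G|}\geq\tfrac12(1-e^{-1/6}).\]
The law of $\one_H$ is shift invariant, and this bound does not depend on $i$. A weak$^*$ limit point of these laws as $i\to\infty$ gives positive mass to $[1]$ and is carried by
\[\{y\in\{0,1\}^{\Z}:\ y_j=y_l=1\text{ implies }l-j\notin A+1\}.\]
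Some ergodic component has the same two properties. Its support $Y$ is an $E$-system, and the non-empty $\tau_Y$-open set $R([1],[1])-1$ misses $A=N(x,[1])$. By Lemma \ref{crit}, $x$ has no partner in $Y$. \qed

\section{Summary of the results}

Let $X$ and $Y$ be weakly disjoint. The table records whether every transitive point of $X$ must have a partner in $Y$.

\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$X\ \backslash\ Y$ & minimal & $M$-system & $E$-system & transitive\\ \hline
minimal & yes$^*$ & yes & yes & no\\ \hline
$M$-system & yes$^*$ & yes & yes & no\\ \hline
$E$-system & yes$^*$ & no & no & no\\ \hline
transitive & yes$^*$ & no & no & no\\ \hline\hline
weakly mixing & yes$^*$ & yes$^*$ & yes & no\\ \hline
strongly scattering & yes$^*$ & yes$^*$ & no & no\\ \hline
scattering & yes$^*$ & yes$^*$ & no & no\\ \hline
\end{tabular}
\end{center}

\medskip
The starred entries are due to Guo, Qiu, Xu and Ye \cite{GQXY}. The other positive entries follow from Theorem \ref{A}, and the negative ones from Examples \ref{EM} and \ref{MT} and Theorem \ref{D}. Theorems \ref{B} and \ref{C} give the exact conditions for an individual first or second system.

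\end{document}
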